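\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\HF}{HF^{\mathrm{loc}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title{Non-contractible Hamiltonian orbits by counting Floer cylinders modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugimoto proved that, on a closed weakly monotone symplectic manifold, a Hamiltonian orbit with non-torsion homology class and non-trivial local Floer cohomology forces infinitely many simple periodic orbits. The known proofs use $\Z/p$-equivariant Floer cohomology and the equivariant pair-of-pants product. We give a short proof of the full theorem, degenerate orbits included, that uses neither. It counts the boundary points of a one-dimensional space of continuation cylinders modulo $p$.
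\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n},\omega)$ be a closed \emph{weakly monotone} symplectic manifold. This means that $[\omega]$ is a non-negative multiple of $c_1$ on $\pi_2(M)$, or $c_1$ vanishes on $\pi_2(M)$, or the minimal Chern number is at least $n-2$. We use only the following consequence:
\begin{equation}\label{eq:wm}
A\in\pi_2(M),\quad \omega(A)>0,\quad c_1(A)<0\qquad\Longrightarrow\qquad c_1(A)\le 2-n .
\end{equation}
Let $H\colon S^1\times M\to\R$, where $S^1=\R/\Z$, be a Hamiltonian with time-one map $\phi$. The \emph{class} of a loop is its class in $H_1(M;\Z)/\mathrm{Tor}$. A periodic orbit is \emph{simple} if it is not an iterate of an orbit of smaller integer period. We write $p'$ for the first prime after $p$.

\begin{thm}[Sugimoto {\cite[Theorem 2]{Su}}]\label{A}
Let $\gamma\ne0$. Suppose that $H$ has finitely many $1$-periodic orbits in the class $\gamma$, and that one of them, $x$, has non-trivial local Floer cohomology. Then for every sufficiently large prime $p$ there is a simple orbit of period $p$ or $p'$ in the class $p\gamma$. In particular, there are infinitely many simple periodic orbits with classes in $\mathbb N\gamma$.
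\end{thm}

As in \cite[\S2.2 and \S5]{Su}, the coefficient field is $\F_p$. Precisely, we find $p_0$ such that the orbit exists for every prime $p\ge p_0$ with $\HF(H,x;\F_p)\neq0$. By universal coefficients, this covers all primes $p\ge p_0$ when $\HF(H,x;\mathbb Q)\ne0$, for instance when $x$ is non-degenerate.

\subsection*{Previous results}
G\"urel \cite{Gu} proved the first theorem of this kind, for atoroidal $\omega$. Ginzburg and G\"urel \cite{GG2} and Orita \cite{O1,O2} obtained versions under other assumptions on tori in $M$ or on $\pi_1(M)$.

Sugimoto's proof uses the equivariant pair-of-pants product of Seidel \cite{Se} and Shelukhin--Zhao \cite{SZ} to show that the shortest bar in the barcode of $\phi^p$ grows linearly in $p$; compare \cite{Sh,CGG}. It also needs Tate cohomology, homological perturbation for degenerate orbits, and an obstruction theory to construct the equivariant complex on weakly monotone manifolds.

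The most general result is due to Bai, Shelukhin, Wilkins and Xu \cite{BSWX}, who extend the theorem to all closed symplectic manifolds. They also use equivariant Floer theory, in the form constructed by Bai and Xu \cite{BX} with virtual techniques.

\subsection*{What is new}
Our contribution is the proof. It uses no equivariant cohomology, products, barcodes, Novikov rings, homological perturbation or virtual techniques. Its Floer-theoretic inputs are the definition of local Floer cohomology and the analysis behind the ordinary Floer complex. It gives Theorem~\ref{A} in full, but not the extension \cite{BSWX} beyond weakly monotone manifolds.

We prove a quantitative statement. Let $x_1,\dots,x_m$ be the $1$-periodic orbits in the class $\gamma$, and put $L_i=d\phi(x_i(0))$. Call a prime $p$ \emph{admissible} if no $L_i$ has an eigenvalue $\lambda\ne1$ with $\lambda^p=1$. Put $\osc f=\max f-\min f$ and $\|H\|=\max_t\osc H_t$.

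\begin{thm}\label{B}
Suppose that $H$ has finitely many $1$-periodic orbits $x_1,\dots,x_m$ in the class $\gamma$. There is $\delta>0$ with the following property. Let $p$ be an odd admissible prime such that $H$ has no simple $p$-periodic orbit in the class $p\gamma$. Suppose that $H$ has no $q$-periodic orbit in the class $p\gamma$, for some positive integer $q$ with
\[
(|q-p|+2)\,\|H\|<p\,\delta .
\]
Then $\HF(H,x_i;\F_p)=0$ for all $i$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
All large primes are odd and admissible. By the prime number theorem $p'/p\to1$, so $q=p'$ satisfies the inequality for large $p$. Hence the class $p\gamma$ contains a simple $p$-periodic orbit or a $p'$-periodic orbit. If the latter is not simple, then $p'$ divides $p\gamma$, and hence $\gamma$, in the lattice $H_1(M;\Z)/\mathrm{Tor}$. This is impossible for large $p'$. Finally, the classes $p\gamma$ are distinct.
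\end{proof}

\subsection*{The idea and its sources}
If there is no $q$-periodic orbit, a continuation argument shows that the $p$-periodic orbits cancel along Floer cylinders of energy less than $p\delta$. Rotate such a cylinder by $t\mapsto t+1$. If it is fixed, it covers a $1$-periodic cylinder of energy less than $\delta$, which belongs to a local Floer complex. If it is not fixed, it is one of $p$ cylinders with the same sign, and these contribute $0$ modulo $p$. So the local complexes are already acyclic over $\F_p$.

The usual obstacle to such an argument is that multiple covers need not be regular for rotation-invariant data. Below energy $p\delta$, however, all covers are local, and local covers are regular because $p$ is admissible.

The comparison of the periods $p$ and $p'$ is due to G\"urel \cite{Gu}. Combining it with the $\Z/p$-symmetry in characteristic $p$ is due to Sugimoto \cite{Su}. Running a continuation argument below an energy threshold goes back to Chekanov \cite{Ch}. Equivariant transversality for non-invariant trajectories appears, for involutions, in \cite{KS}. The grouping of Floer cylinders into rotation orbits is familiar from the contact homology of mapping tori; see \cite{Fa}.

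\section{Conventions and standard facts}

Fix a compatible almost complex structure $J^0$, with its metric and Levi-Civita connection. Fix a smooth non-decreasing function $\beta\colon\R\to[0,1]$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Our sign convention is $\omega(X_H,\cdot)=-dH$.

A \emph{pair} $(K,J)$ consists of a $1$-periodic Hamiltonian whose $1$-periodic orbits are non-degenerate, and a $1$-periodic family of compatible almost complex structures. There are pairs arbitrarily $C^\infty$-close to $(H,J^0)$.

For $k\in\{1,p\}$, a \emph{$k$-cylinder} is a smooth map $u\colon\R\times\R/k\Z\to M$ that converges exponentially, as $s\to\pm\infty$, to non-degenerate $k$-periodic orbits $y_\pm$ of $K$ in the class $k\gamma$. The number
\[
a(u)=\int u^*\omega+\int_0^k\bigl(K_t(y_-)-K_t(y_+)\bigr)\,dt
\]
is additive under concatenation and invariant under homotopies with fixed ends. Let $G_{s,t}$ be a Hamiltonian equal to $K_t$ for large $|s|$. A $k$-cylinder that solves
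\begin{equation}\label{eq:floer}
\partial_su+J_t(u)\bigl(\partial_tu-X_{G_{s,t}}(u)\bigr)=0
\end{equation}
has energy
\begin{equation}\label{eq:energy}
E(u):=\iint|\partial_su|^2=a(u)+\iint(\partial_sG)(u).
\end{equation}
Solutions for $G=K$ are called \emph{Floer cylinders}.

The linearized operator $D_u$ is defined and Fredholm for every cylinder. We write $\ind u$ for its index, and call a Floer cylinder \emph{regular} if $D_u$ is onto. Stationary Floer cylinders, those with $\partial_su\equiv0$, are regular of index $0$. All other regular ones have index at least $1$.

We use the following classical facts.

\begin{itemize}
\item[(F1)] \emph{Compactness} \cite{Fl,HS,Sa}. Solutions of \eqref{eq:floer} with bounded energy, fixed ends, fixed index and convergent data subconverge to a broken solution with trees of spheres attached. A tree attached at $(s,t)$ is $J_t$-holomorphic. The total energy does not increase in the limit. The original index is the sum of the indices of the cylinders plus twice the Chern numbers of the spheres. If the energies tend to $0$, no spheres form and a subsequence converges in $C^\infty_{\rm loc}$, even if the limiting Hamiltonian is degenerate.

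\item[(F2)] \emph{Orientations and gluing} \cite{Fl,FH,Sa}. The lines $\det D_u$ have \emph{coherent} orientations, that is, orientations continuous in $u$ and compatible with concatenation. These give a sign to each regular rigid solution. A once-broken solution whose two pieces are regular and rigid is the limit of exactly one end of the corresponding one-dimensional moduli space. With the usual conventions, this end counts with the product of the two signs.

\item[(F3)] \emph{Unique continuation} \cite[\S\S2--4]{FHS}. Two Floer cylinders that agree on an open set are equal. The same holds for solutions of a linear Cauchy--Riemann equation on a connected surface. For a non-stationary Floer cylinder, the zeros of $\partial_su$ are isolated.

\item[(F4)] \emph{Spheres} \cite[\S\S2.5, 3.2, 3.4]{MS}. Every non-constant holomorphic sphere covers a simple one. The universal moduli space of simple spheres, in which $J$ varies, is cut out transversally, and evaluation at one point is a submersion on it. Unparametrized simple spheres have expected dimension $2n-6+2c_1$.
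\end{itemize}
As usual, the Sard--Smale theorem is applied in a Floer $C^\varepsilon$-space of smooth perturbations.

Fix a small $r>0$, less than the injectivity radius, such that $x_i(t)$ and $x_j(t)$ are more than $2r$ apart for all $t$ and all $i\neq j$. The \emph{tube} around $x_i$ is the set of points $(t,\exp_{x_i(t)}\zeta)\in S^1\times M$ with $|\zeta|<r$.

For a generic pair close to $(H,J^0)$, the \emph{local Floer complex} of $x_i$ is generated by the $1$-periodic orbits of $K$ in this tube. Its differential counts the Floer $1$-cylinders of index $1$ in the tube, with signs and up to translation. Its cohomology $\HF(H,x_i)$ does not depend on the choices \cite{Fl,GG1}.

\section{Cylinders of small energy}

For $\epsilon\le r$, call a $1$-cylinder $v$ \emph{$\epsilon$-close to $x_i$} if $v(s,t)=\exp_{x_i(t)}\zeta(s,t)$ with $\|\zeta\|_{C^1}<\epsilon$. This condition is convex in $\zeta$.

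All $1$-cylinders in the tube with given ends $y,y'$ are homotopic to the interpolation $\zeta=(1-\beta(s))\zeta_y+\beta(s)\zeta_{y'}$. So they have the same value of $a$, which we denote by $a(y,y')$. As $K\to H$, the orbits of $K$ in the tube converge to $x_i$. Hence the interpolation becomes $\epsilon$-close to $x_i$, and
\begin{equation}\label{eq:small}
\max_{y,y'}|a(y,y')|\longrightarrow0 .
\end{equation}

The next lemma defines the constant in Theorem~\ref{B}. It concerns period $1$ only, so $\delta$ does not depend on $p$.

\begin{lem}\label{gap}
There is $\delta>0$ such that, for every $\epsilon\in(0,r]$ and every pair close enough to $(H,J^0)$ in terms of $\epsilon$, each Floer $1$-cylinder of energy less than $\delta$ is $\epsilon$-close to some $x_i$.
\end{lem}

\begin{proof}
Let $v_\nu$ be Floer $1$-cylinders for pairs converging to $(H,J^0)$. We claim:
\begin{itemize}
\item[($*$)] if $E(v_\nu)\to0$, then for each $\epsilon$ and all large $\nu$, the cylinder $v_\nu$ is $\epsilon$-close to some $x_i$.
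\end{itemize}
Indeed, by (F1) every sequence of translates $v_\nu(\cdot+s_\nu,\cdot)$ subconverges in $C^\infty_{\rm loc}$ to a solution of zero energy, that is, to some $x_i$. So for large $\nu$ the $1$-jet of $v_\nu$ along every circle $\{s\}\times S^1$ is close to that of some $x_i$. By continuity, $i$ does not depend on $s$.

By ($*$) with $\epsilon=r$, there are $\delta>0$ and a neighbourhood of $(H,J^0)$ in which every Floer $1$-cylinder of energy less than $\delta$ lies in a tube. Its energy is then $a(y,y')$, which tends to $0$ as the pair tends to $(H,J^0)$, by \eqref{eq:small}. A second application of ($*$) proves the lemma.
\end{proof}

From now on, fix $p$ as in Theorem~\ref{B}. We write $y^p$ and $v^p$ for a $1$-periodic orbit and a $1$-cylinder regarded as $p$-periodic. Thus $E(v^p)=pE(v)$. Since $p$ is prime and classes have no torsion, the only $p$-periodic orbits of $H$ in the class $p\gamma$ are $x_1^p,\dots,x_m^p$.

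Part (a) below is the argument of Shub and Sullivan \cite{SS}. Part (b), together with Lemma~\ref{signs}(b), is a chain-level form of the persistence of local Floer cohomology proved in \cite{GG1}.

\begin{lem}\label{cover}
There is $\epsilon\in(0,r]$ such that the following holds for all pairs close enough to $(H,J^0)$.
\begin{enumerate}
\item[(a)] Every $p$-periodic orbit of $K$ in the class $p\gamma$ has the form $y^p$ and is non-degenerate.
\item[(b)] If a $1$-cylinder $v$ is $\epsilon$-close to some $x_i$, then $D_{v^p}$ is the direct sum of $D_v$ and an invertible operator.
\end{enumerate}
\end{lem}

\begin{proof}
By admissibility, $N_i=1+L_i+\dots+L_i^{p-1}$ is invertible.

(a) Let $\psi$ be the time-one map of $K$. By Arzel\`a--Ascoli, an orbit as in (a) is close to some $x_i^p$. Let $w$ be its initial point, and put $e_j=\psi^{j+1}(w)-\psi^j(w)$ in a chart at $x_i(0)$. Then $e_{j+1}=(L_i+o(1))e_j$ as $K\to H$. Therefore
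\[
0=e_0+\dots+e_{p-1}=(N_i+o(1))\,e_0 ,
\]
so $e_0=0$ and $w$ is a fixed point. For $L=d\psi(w)$, both factors of $L^p-1=(L-1)(N_i+o(1))$ are invertible.

(b) Choose a unitary trivialization of $TM$ over the tube that is $1$-periodic in $t$ and depends continuously on $J$. In it,
\[
D_{v^p}=\partial_s+J_{\rm st}\partial_t+S_v(s,t),
\]
where $S_v$ is $1$-periodic in $t$. This operator preserves the splitting of the $p$-periodic functions into the $1$-periodic ones and
\[
W=\Bigl\{\xi:\ \textstyle\sum_{j=0}^{p-1}\xi(t+j)=0\Bigr\}.
\]
On the first summand it is $D_v$.

The corresponding operator for $(H,J^0)$ at $x_i^p$ is $\partial_s+A$, where $A=J_{\rm st}\partial_t+S(t)$ is self-adjoint with discrete spectrum. The kernel of $A$ consists of the $p$-periodic solutions of the linearized Hamiltonian equation. These are $1$-periodic, because $\ker(L_i^p-1)=\ker(L_i-1)$. So $A$ is invertible on $W$. By Fourier transform in $s$, the operator $\partial_s+A\colon W^{1,2}\to L^2$ is invertible on the second summand.

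Finally, $\|S_v-S\|_{L^\infty}$ is as small as we like when $\epsilon$ is small and $(K,J)$ is close to $(H,J^0)$. Invertibility is an open condition, so (b) follows. The choice of Sobolev exponent does not affect kernels or cokernels.
\end{proof}

Fix this $\epsilon$, and call a $1$-cylinder \emph{short} if it is $\epsilon$-close to some $x_i$. We only consider pairs so close to $(H,J^0)$ that Lemmas~\ref{gap} and~\ref{cover} apply, the interpolating cylinders are short, and $|a(y,y')|<\delta$. Then for a Floer $1$-cylinder, the conditions ``short'', ``contained in a tube'' and ``of energy less than $\delta$'' are equivalent.

Define the rotation $(\tau u)(s,t)=u(s,t+1)$. It generates an action of $\Z/p$ on $p$-cylinders that preserves $a$, the index and the Floer equation. By Lemma~\ref{cover}(a), it also preserves the ends.

Call a non-stationary Floer $k$-cylinder $u$ \emph{primitive} if $k=1$, or if $k=p$ and $\tau u\ne u$. For primitive $u$, and for $c\in\R$ and $j\in\Z/k$,
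\begin{equation}\label{eq:free}
u(s+c,t+j)\equiv u(s,t)\qquad\Longrightarrow\qquad c=0\ \text{ and }\ j=0 .
\end{equation}
Indeed, $u(s+kc,t)\equiv u(s,t)$ and $0<E(u)<\infty$ force $c=0$. Then $j=0$ because $p$ is prime.

\section{Transversality with a $1$-periodic almost complex structure}

We adapt the argument of \cite{FHS}. For a $k$-cylinder $u$, define
\[
\hat u\colon[-\infty,\infty]\times\R/k\Z\to S^1\times M,\qquad \hat u(s,t)=(t\bmod1,\ u(s,t)).
\]
A point $z\in\R\times\R/k\Z$ is \emph{injective} if $\partial_su(z)\ne0$ and $\hat u^{-1}(\hat u(z))=\{z\}$.

\begin{lem}\label{inj}
The injective points of a primitive Floer cylinder $u$ are dense.
\end{lem}

\begin{proof}
We show that the other points form a meagre set. By (F3), $\partial_su$ has countably many zeros. Discard the countably many lines $\R\times\{t\}$ with $t$ congruent modulo $1$ to the $t$-coordinate of a zero. Also discard the closed sets $\{u(s,t)=y_\pm(t)\}$. They have no interior, since $\partial_su$ would vanish there.

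Each remaining non-injective point $(s,t)$ satisfies, for some $s'\in\R$ and $j\in\Z/k$,
\begin{equation}\label{eq:double}
u(s,t)=u(s',t+j),\qquad (s',j)\ne(s,0),\qquad \partial_su(s',t+j)\ne0 .
\end{equation}
Fix $j$ and put $w=\tau^ju$. Near a solution $(s,t,s')$ of \eqref{eq:double}, apply the implicit function theorem to one coordinate of $M$ in which $\partial_sw\neq0$. It shows that all nearby solutions have $s'=\sigma(s,t)$ for a smooth function $\sigma$. They therefore project into the locally closed set
\[
B=\{(s,t):u(s,t)=w(\sigma(s,t),t)\}.
\]
Countably many such neighbourhoods cover all solutions. So it suffices to show that $B$ contains no disc.

On a disc in $B$, the Floer equations for $u$ and $w$ give
\[
(\partial_s\sigma-1)\,\partial_sw+(\partial_t\sigma)\,J\partial_sw=0 .
\]
Hence $\sigma=s+c$ there. By (F3), $u(s,t)\equiv u(s+c,t+j)$. Now \eqref{eq:free} gives $c=0$ and $j=0$, contrary to \eqref{eq:double}.
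\end{proof}

Let $Z\subset S^1\times M$ be the set of points $(t,w)$ such that $w$ lies on a non-constant $J_t$-holomorphic sphere with $c_1=0$. We say that $u$ \emph{misses} $Z$ if $\hat u$ does.

\begin{lem}\label{generic}
For $K$ as above, there are $1$-periodic $J$ arbitrarily close to $J^0$ with the following properties.
\begin{enumerate}
\item[(a)] All $J_t$-holomorphic spheres have $c_1\ge0$. The set $Z$ is the smooth image of a countable union of $(2n-3)$-manifolds, and stationary Floer cylinders miss $Z$.
\item[(b)] All primitive Floer cylinders are regular, and those of index $1$ miss $Z$.
\item[(c)] All Floer $p$-cylinders of energy less than $p\delta$ are regular, and those of index $1$ miss $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (F4), for generic $J$ the pairs $(t,f)$, with $f$ an unparametrized simple $J_t$-holomorphic sphere, form manifolds of dimension $2n-5+2c_1(f)$. By \eqref{eq:wm}, this is negative if $c_1(f)<0$. For $c_1=0$, adding a marked point gives dimension $2n-3$. Requiring the marked point to map to $y(t)$, for an orbit $y$, lowers the dimension to $-3$.

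(b) Let $u$ be primitive, and fix any point $z_0=(s_0,t_0)$. Let $Y$ denote a $1$-periodic variation of $J$. We claim that the universal linearization
\[
(\xi,Y)\longmapsto D_u\xi+Y_t(u)\,J_t\partial_su\ \in L^4,\qquad \xi\in W^{1,4},
\]
is onto, even under the constraints $\xi(z_0)=0$ and $Y_{t_0}=0$.

Its image is closed because $D_u$ is Fredholm. Let $\eta\in L^{4/3}$ annihilate the image. Away from $z_0$ we have $D_u^*\eta=0$, so $\eta$ is smooth there. Suppose that $\eta(z)\neq0$ at an injective point $z=(s,t)$ with $t\not\equiv t_0\pmod 1$. By linear algebra \cite[Lemma 3.2.2]{MS}, some $Y$ satisfies $\langle\eta,YJ\partial_su\rangle>0$ at $z$. Multiply $Y$ by a non-negative bump function at $\hat u(z)$. The domain of $\hat u$ is compact and $z$ is injective, so a small enough support has its preimage close to $z$. Then $\iint\langle\eta,YJ\partial_su\rangle>0$, a contradiction. By Lemma~\ref{inj}, $\eta=0$, which proves the claim.

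By Sard--Smale, primitive cylinders are regular for generic $J$.

Next consider primitive cylinders $u$ of index $1$, together with a marked simple $J_{t_0}$-holomorphic sphere with $c_1=0$ whose marked point maps to $u(0,t_0)$. The universal space of these configurations is cut out transversally. To see this, first solve the linearized sphere equation by (F4). Then use the claim to solve the linearized cylinder equation with any prescribed value of $\xi(0,t_0)$, without changing $Y_{t_0}$. The expected dimension is $1+(2n-3)-2n=-2$. So there are no such configurations for generic $J$. Since we may translate $u$, this proves (b).

(c) Stationary and primitive cylinders have been dealt with. Any other such cylinder is $v^p$, where $v$ is a non-stationary Floer $1$-cylinder with $E(v)<\delta$. Then $v$ is short by Lemma~\ref{gap} and regular by (b). By Lemma~\ref{cover}(b), $v^p$ is regular and has the same index as $v$. If this index is $1$, it misses $Z$ by (b).
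\end{proof}

\section{Signs}

Fix coherent orientations for $p$-cylinders. Let $x$ be one of the $x_i$. Let $\cO$ be the set of $1$-periodic orbits of $K$ in its tube, and let $C$ be the $\F_p$-vector space with basis $\cO$. For $J$ as in Lemma~\ref{generic}, define
\[
dy=\sum_{y'\in\cO}\ \sum_{v}\sign(v^p)\,y' ,
\]
where $v$ runs over the short Floer $1$-cylinders of index $1$ from $y$ to $y'$, up to translation.

\begin{lem}\label{signs}
\begin{enumerate}
\item[(a)] $\sign(\tau u)=\sign(u)$ for every regular Floer $p$-cylinder $u$ of index $1$.
\item[(b)] $(C,d)$ is isomorphic to the local Floer complex of $x$ over $\F_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For any $p$-cylinder $u$, rotation identifies $\det D_u$ with $\det D_{\tau u}$. Let $\lambda(u)=\pm1$ compare the two orientations. Then $\lambda$ is homotopy invariant and multiplicative under concatenation. Since $\tau^p=\mathrm{id}$,
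\begin{equation}\label{eq:prod}
\lambda(u)\,\lambda(\tau u)\cdots\lambda(\tau^{p-1}u)=1 .
\end{equation}
As $p$ is odd, $\lambda=1$ on $\tau$-invariant cylinders. For $\theta\in[0,1]$, concatenate the three maps
\[
y_-(t+\theta\beta(s)),\qquad u(s,t+\theta),\qquad y_+(t+\theta-\theta\beta(s)).
\]
This is a homotopy with fixed ends from $u$ to the concatenation of $\tau u$ with two $\tau$-invariant cylinders. So $\lambda(\tau u)=\lambda(u)$ for all $u$, and \eqref{eq:prod} gives $\lambda(u)=1$. Rotation also takes $\partial_su$ to $\partial_s(\tau u)$, so it preserves signs.

(b) For short $v$, Lemma~\ref{cover}(b) identifies $\det D_v$ with $\det D_{v^p}$. This identification is continuous in $v$. It is compatible with concatenation, because linear gluing respects the splitting in that lemma and the second summand stays invertible.

So we obtain a second coherent orientation of the short cylinders. Compare it with the one that defines the local complex. By convexity, the two differ by a sign $\mu(y,y')$ that depends only on the ends. By coherence, $\mu(y,y')\mu(y',y'')=\mu(y,y'')$. For any fixed $y_0\in\cO$, the map $y\mapsto\mu(y_0,y)\,y$ is the required isomorphism.
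\end{proof}

\section{Proof of Theorem \ref{B}}

By Lemma~\ref{signs}(b), it suffices to find a linear map $h\colon C\to C$ with $dh+hd=\mathrm{id}$.

\subsection*{Step 1: a Hamiltonian without orbits}
Put $\rho(t)=t+(q-p)\beta(t)$ on $[0,p]$, and extend it by $\rho(t+p)=\rho(t)+q$. The Hamiltonian $F_t=\rho'(t)H_{\rho(t)}$ is $p$-periodic. Its $p$-periodic orbits are reparametrized $q$-periodic orbits of $H$, so none is in the class $p\gamma$. Since $F_t=H_t$ for $t\in[1,p]$,
\[
b:=\int_0^p\osc(F_t-H_t)\,dt\le(|q-p|+2)\|H\|<p\delta .
\]
Put $\kappa=(p\delta-b)/3$. Choose $K$ so close to $H$ that, in addition to the earlier requirements,
\[
\int_0^p\osc(K_t-H_t)\,dt<\kappa\qquad\text{and}\qquad p\,|a(y,y')|<\kappa\quad(y,y'\in\cO).
\]
Then choose $J$ by Lemma~\ref{generic}.

There is $c_0>0$ such that every loop $\ell\colon\R/p\Z\to M$ in the class $p\gamma$ satisfies
\begin{equation}\label{eq:noorbit}
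\int_0^p|\dot\ell-X_{F_t}(\ell)|^2\,dt\ge c_0 .
\end{equation}
Otherwise a minimizing sequence, which is bounded in $W^{1,2}$, would subconverge uniformly to an orbit of $F$ in this class.

\subsection*{Step 2: the moduli spaces}
For $R\ge0$, put
\[
\chi_R(s)=\beta(R)\,\beta(R+2-|s|),\qquad G^R_{s,t}=K_t+\chi_R(s)\,(F_t-K_t+g_{s,t}).
\]
Here $g$ is a small function on $\R\times\R/p\Z\times M$ supported in $\{|s|\le1\}$. A \emph{solution} is a pair $(R,u)$ in which $u$ is a $p$-cylinder solving \eqref{eq:floer} for $G^R$. For $R=0$ these are the Floer cylinders. We do not need $G^R$ to be invariant under $\tau$.

The function $\chi_R$ rises to at most $1$, is constant on $[-1,1]$, and falls back to $0$. So for small $g$, \eqref{eq:energy} gives
\begin{equation}\label{eq:bound}
E(u)\le a(u)+b+2\kappa .
\end{equation}
For $R\ge1$ we have $G^R=F$ on $1\le s\le R+1$, so $E(u)\ge c_0R$ by \eqref{eq:noorbit}. Thus an energy bound also bounds $R$.

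For $R>0$, the linearization in $(u,g)$ is onto, even under a constraint $\xi(z_0)=0$. Indeed, the variation of $X_g$ can be prescribed at any point over $\{|s|<1\}$ and cut off in $(s,t)$. So an annihilator of the image vanishes on that strip, and then everywhere by (F3).

Hence, for generic $g$, the solutions with $R>0$ form transversally cut out manifolds of dimension $\ind u+1$. Moreover, those with $\ind u\le0$ miss $Z$, because the space of incidences has dimension at most $1+2+(2n-3)-(2n+1)=-1$.

For $y,y'\in\cO$ and $e\in\{0,1\}$, let $\M^e(y,y')$ be the space of solutions $(R,u)$ from $y^p$ to $(y')^p$ with
\[
\ind u=e-1\qquad\text{and}\qquad a(u)=p\,a(y,y').
\]
By \eqref{eq:bound}, all of them have $E(u)\le p\,a(y,y')+b+2\kappa<p\delta$.

\subsection*{Step 3: compactness}
By (F1), a sequence in $\M^e(y,y')$ subconverges to a configuration consisting of a solution $(R,u)$, non-stationary Floer cylinders $w_1,\dots,w_l$, and possibly stationary cylinders and spheres $f_j$. We have
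\[
e-1=\ind u+\sum_i\ind w_i+2\sum_jc_1(f_j).
\]
Every piece has energy less than $p\delta$. By Lemma~\ref{generic}, $\ind w_i\ge1$ and $c_1(f_j)\ge0$. If $R>0$, then $\ind u\ge-1$. If $R=0$, then $u$ is a regular Floer cylinder, so $\ind u\ge0$, with equality only if $u$ is stationary.

Since $e\le1$, it follows that all spheres have $c_1=0$, that $\ind u\le0$, that $l\le e$, and that $w_1$, if present, has index $1$. So every cylinder in the configuration misses $Z$. Therefore no spheres occur.

Thus $\M^0(y,y')$ is finite, and we define
\[
hy=\sum_{y'\in\cO}\ \sum_{(R,u)\in\M^0(y,y')}\sign(R,u)\,y' .
\]
By (F2), $\M^1(y,y')$ compactifies to a compact oriented $1$-manifold. It has two kinds of boundary points.
\begin{itemize}
\item Solutions with $R=0$. These are stationary, so there is one if $y=y'$ and none otherwise.
\item \emph{Broken solutions}. Each consists of a Floer $p$-cylinder $w$ of index $1$, up to translation, and a solution $(R,u)$ of index $-1$. They are concatenated in either order, run from $y^p$ to $(y')^p$, and satisfy $a(w)+a(u)=p\,a(y,y')$.
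\end{itemize}
Every broken solution of this description does occur. Indeed, \eqref{eq:bound} gives $E(w)+E(u)<p\delta$, so $w$ is regular by Lemma~\ref{generic}(c), and (F2) applies. Counting the boundary gives the identity of integers
\begin{equation}\label{eq:count}
\sum_{\text{broken solutions}}\sign(w)\,\sign(R,u)=
\begin{cases}1,&y=y',\\0,&y\ne y'.\end{cases}
\end{equation}

\subsection*{Step 4: reduction modulo $p$}
Let $\Z/p$ act on the broken solutions by replacing $w$ with $\tau w$ and \emph{leaving $(R,u)$ unchanged}. This is well defined, because $\tau$ preserves the ends of $w$, its index and $a(w)$. By Lemma~\ref{signs}(a), the action preserves the summands of \eqref{eq:count}. So modulo $p$, only the fixed points contribute.

By \eqref{eq:free}, a broken solution is fixed exactly when $w=v^p$ for a Floer $1$-cylinder $v$. In that case $E(v)=E(w)/p<\delta$, so $v$ is short. It has index $1$ by Lemma~\ref{cover}(b). One of its ends is $y$ or $y'$, so its other end $y''$ is also in $\cO$.

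Since $a(y,y'')+a(y'',y')=a(y,y')$, the condition on $a(w)+a(u)$ now says the following. If $w$ comes first, then $(R,u)\in\M^0(y'',y')$. If $w$ comes second, then $(R,u)\in\M^0(y,y'')$. Conversely, every such combination of a short Floer cylinder of index $1$ and a point of $\M^0$ is a fixed broken solution.

So the fixed points contribute exactly the coefficient of $y'$ in $(hd+dh)y$, and \eqref{eq:count} becomes
\[
dh+hd=\mathrm{id}\qquad\text{over }\F_p .
\]
Hence $\HF(H,x;\F_p)=0$. Since $x$ was any of the $x_i$, Theorem~\ref{B} follows. \qed

\end{document}
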